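\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Discrete Components from a Sum of Squares]
{Discrete Components of Complementary Series from a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speh and Venkataramana proved that certain complementary series of
$SO(n,1)$, induced from exterior powers, contain complementary series of
$SO(n-1,1)$ discretely. We give a short, self-contained proof. Expanding
$\log(1-x\cdot y)$ in a power series writes the invariant Hermitian form
as a sum of squares. This one formula shows both that the form is
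positive and that the Hilbert space contains the currents carried by an
equator. These currents form the discrete component.
\end{abstract}

\maketitle

\section{Introduction}

The uniform spectral gap for congruence quotients, found by Selberg
\cite{Sel} for the upper half plane and by Clozel \cite{Clo} in general,
concerns the Laplacian on functions. Bergeron \cite{Ber} conjectured that
congruence hyperbolic manifolds have such a gap on differential forms of
low degree as well. Speh and Venkataramana \cite{SV} reduced this to a
question about tempered cohomological representations. Their reduction
combines the restriction principle of Burger and Sarnak \cite{BS} with
the following theorem, which is the subject of this note.

Let $G=SO(n,1)$ with $n\geq 3$, and let $P=MAN$ be a minimal parabolic
subgroup. For $0<u<1-\frac{2i}{n-1}$, write $\widehat{\pi_u(i)}$ for the
complementary series representation obtained by completing
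\[\pi_u(i)=Ind_P^G(\wedge^i\mathfrak p_M\otimes\rho_P^u).\]
The notation is that of \cite{SV} and is recalled in Section 2. Write
$\widehat{\sigma_{u'}(i)}$ for the corresponding representations of the
subgroup $SO(n-1,1)$.

\begin{theorem}[Speh--Venkataramana]\label{main}
Let $0\leq i\leq [n/2]-1$, and suppose that
\[\frac1{n-1}<u<1-\frac{2i}{n-1},\qquad u'=\frac{(n-1)u-1}{n-2}.\]
Then $\widehat{\sigma_{u'}(i)}$ is unitarily equivalent to a closed
invariant subspace of $\widehat{\pi_u(i)}|_{SO(n-1,1)}$.
\end{theorem}

The proof in \cite{SV} works with Fourier transforms on $N$, evaluates a
matrix valued integral, and takes the positivity of the invariant form
from \cite{BB}. For $i=0$ there are other proofs, with further results,
by Zhang \cite{Zh}, by Kobayashi and Speh \cite[Theorem 15.1]{KS}, and by
M\"ollers and Oshima \cite{MO}. Weiske \cite{We} has decomposed the
restriction completely, for all $i$.

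The closest earlier work is that of Neretin and Olshanski \cite{NO}; see
the account in \cite[\S 8]{Ne2}. For $i=0$ they realise the discrete
component on distributions carried by the equator of a sphere. In that
account the Hilbert space is identified with a Sobolev space, and the
trace theorem is applied. For general $i$, the shortest argument we can
assemble from the literature follows the same plan, with the Sobolev norm
supplied by the Fourier transform of the matrix valued Knapp--Stein
kernel, computed by Fischmann and {\O}rsted \cite{FO}.

We keep the equator, but we need no Fourier transform, $K$-type
computation, Sobolev space or trace theorem, and we do not assume
unitarity. The proof has two steps.

\medskip
(1) We write the invariant kernel on the sphere as
\[(1-x\cdot y)^{-s}\,\wedge^i\!\big(-d_xd_y\log(1-x\cdot y)\big),
\qquad s=\tfrac{n-1}{2}(1-u)-i.\]
The upper bound on $u$ says that $s>0$. Both functions of $x\cdot y$ in
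this formula then have nonnegative Taylor coefficients, and so the
invariant form is a sum of squares (Proposition \ref{squares}).

\medskip
(2) The lower bound on $u$ says that the kernel is integrable on the
equator, where it is the kernel of the subgroup. Averaging over small
rotations smooths a current on the equator, and the sum of squares shows
that the averages converge in norm (Proposition \ref{dense}).

\medskip
Several of the devices are borrowed. The positivity of power series in
$x\cdot y$ goes back to Schoenberg \cite{Sch}. Products of a power of a
kernel with the mixed Hessian of its logarithm are familiar positive
kernels in complex analysis; see Ghara and Misra \cite{GM}. The dominated
limit $r\to1$ used below follows the boundary value theorem of \cite{NO},
restated in \cite[Theorem 3.1]{Ne1}. Smoothing a measure of finite energy
is classical in potential theory \cite{La}. Our contribution is to notice
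that the formula in step (1) lets these devices prove Theorem \ref{main}
for all $i$ at once.

\section{Notation and Preliminary Results}

\subsection{The Group and the Induced Representations}

We take $G=SO(n,1)$ to preserve the form $x_1^2+\cdots+x_n^2-x_0^2$, and
put $K=G\cap O(n+1)$. Let $S$ be the unit sphere in $\R^n$. For $g\in G$
and $x\in S$, define $gx\in S$ and $c_g(x)>0$ by
\begin{equation}\label{action}
g(1,x)=\pm\,c_g(x)^{-1}(1,gx),
\end{equation}
where the sign depends only on $g$. Since $g$ preserves the form,
\begin{equation}\label{conformal}
1-gx\cdot gy=c_g(x)\,c_g(y)\,(1-x\cdot y).
\end{equation}
As $|x-y|^2=2(1-x\cdot y)$, the differential $dg_x$ is $c_g(x)$ times an
isometry. The group $K$ acts transitively on $S$ by orthogonal maps, and
$c_k=1$ for $k\in K$.

Let $P=MAN$ be the stabiliser of $o=(1,0,\dots,0)\in S$, with $M=K\cap P$.
For $a\in A$, let $\rho_P(a)^2$ be the determinant of $Ad(a)$ on $Lie(N)$.
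Let $\mathfrak p_M$ be the complexified representation of $M$ on
$T_oS=Lie(G)/Lie(P)$. It is the standard representation twisted by a
sign, as in \cite{SV}. Let $\tau_u$ be the representation of $P$ on
$\wedge^i\mathfrak p_M$ in which $M$ acts naturally, $A$ acts by
$\rho_P^{1+u}$, and $N$ acts trivially. Then $\pi_u(i)$ is the space of
$K$-finite functions $F:G\to\wedge^i\mathfrak p_M$ with
\[F(gp)=\tau_u(p)^{-1}F(g)\qquad(p\in P).\]
For $0<u<1-\frac{2i}{n-1}$, the representation $\widehat{\pi_u(i)}$ is by
definition its completion for the invariant inner product. This inner
product is unique up to a positive factor, and we shall construct it.

\begin{notation}
It costs nothing to allow any codimension. Fix $2\leq m<n$. Let
$H=SO(m,1)$ be the subgroup fixing the last $n-m$ basis vectors, and let
$S'=S\cap\R^m$. From now on $\sigma_{u'}(i)$ denotes the analogue of
$\pi_u(i)$ for $H$. Fix an integer $i\geq0$ and a real number $s$ with
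\begin{equation}\label{range}
s\geq0,\qquad 2(s+i)<m-1,
\end{equation}
and define $u$ and $u'$ by
\begin{equation}\label{parameters}
(n-1)(1-u)=2(s+i)=(m-1)(1-u').
\end{equation}
\end{notation}

\subsection{Currents}

By a \emph{current} we mean a linear functional on the continuous complex
$i$-forms on $S$ that is bounded for the supremum norm. Let $G$ act on
currents by
\begin{equation}\label{currents}
(g\mu)(\theta)=\mu(c_g^{\,s}\,g^*\theta).
\end{equation}
For $X=S$ or $X=S'$, let $\F(X)$ be the space of currents
\[\theta\mapsto\int_X\theta(f(x))\,dx,\]
where $f$ is a smooth section of the complexified bundle $\wedge^iTX$ and
$dx$ is the Riemannian measure of $X$. We identify such a current with
$f$. The two spaces meet only in $0$, since $S'$ is a null set in $S$. Put
\[\F=\F(S)\oplus\F(S').\]

\begin{lemma}\label{model}
Under \eqref{currents}, $\F(S)$ is the smooth induced representation of
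$G$ underlying $\pi_u(i)$, and $\F(S')$ is the smooth induced
representation of $H$ underlying $\sigma_{u'}(i)$.
\end{lemma}

\begin{proof}
For $f\in\F(S)$, a change of variables gives
\[(gf)(gx)=c_g(x)^{s-(n-1)}(\wedge^idg_x)f(x).\]
So $\F(S)$ is the space of smooth sections of a homogeneous bundle on
$G/P$, and it is enough to find the action of $P$ on the fibre at $o$. On
$T_oS$, the group $N$ acts trivially, $M$ acts by $\mathfrak p_M$, and
$a\in A$ acts by the scalar $c_a(o)=\rho_P(a)^{-2/(n-1)}$. Hence $MN$ acts
on the fibre as in $\tau_u$, and $a$ acts by
\[c_a(o)^{s+i-(n-1)}=\rho_P(a)^{1+u}.\]

For $h\in H$ and $x\in S'$, equation \eqref{action} gives the same $hx$
and $c_h(x)$ whether it is read in $SO(m,1)$ or in $G$. The same
computation, with $m$ in place of $n$, therefore applies to $\F(S')$.
\end{proof}

\section{Complementary Series as Spaces of Currents}

\subsection{A Model for the Inner Product}

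Let $0<r\leq1$ and $x,y\in S$, with $x\neq y$ if $r=1$. For $\xi\in T_xS$
and $\eta\in T_yS$, differentiate in $x$ along $\xi$ and in $y$ along
$\eta$ to define
\[\omega_r(\xi,\eta)=-\partial_\xi\partial_\eta\log(1-r\,x\cdot y)
=\frac{r\,\xi\cdot\eta}{1-r\,x\cdot y}
+\frac{r^2(\xi\cdot y)(x\cdot\eta)}{(1-r\,x\cdot y)^2}.\]
Define a bilinear form $\Omega_r$ on $\wedge^iT_xS\times\wedge^iT_yS$ by
\[\Omega_r(\xi_1\wedge\dots\wedge\xi_i,\ \eta_1\wedge\dots\wedge\eta_i)
=(1-r\,x\cdot y)^{-s}\det\big(\omega_r(\xi_a,\eta_b)\big)_{a,b},\]
where the determinant is $1$ if $i=0$. For $X,Y\in\{S,S'\}$,
$f\in\F(X)$ and $f'\in\F(Y)$, put
\begin{equation}\label{energy}
E_r(f,f')=\int_X\int_Y\Omega_r\big(f(x),\overline{f'(y)}\big)\,dy\,dx.
\end{equation}
Extend $E_r$ to a Hermitian form on $\F$, and write $E=E_1$.

\begin{lemma}\label{invariance}
The integrals \eqref{energy} converge absolutely, and $E_r\to E$ pointwise
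as $r\to1$. The form $E$ is $G$-invariant on $\F(S)$ and $H$-invariant on
all of $\F$.
\end{lemma}

\begin{proof}
By considering the two signs of $x\cdot y$, we see that
\[1-r\,x\cdot y\geq\tfrac12(1-x\cdot y)=\tfrac14|x-y|^2.\]
Also $|\xi\cdot y|=|\xi\cdot(y-x)|\leq|\xi|\,|x-y|$, and similarly for
$x\cdot\eta$. Hence $|\omega_r|\leq20\,|x-y|^{-2}$, and
\[|\Omega_r|\leq C\,|x-y|^{-2(s+i)}\]
with $C$ independent of $r$. By \eqref{range}, $2(s+i)$ is less than the
dimension of either sphere. So the right side is integrable on
$X\times Y$, as one sees by integrating first over the larger sphere.
Dominated convergence gives the first sentence of the lemma.

Take logarithms in \eqref{conformal}. The mixed derivative kills
$\log c_g(x)+\log c_g(y)$, so $(g\times g)^*\omega_1=\omega_1$. Therefore
\[c_g(x)^sc_g(y)^s\,(g\times g)^*\Omega_1=\Omega_1.\]
In view of \eqref{currents}, this is the asserted invariance.
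\end{proof}

\begin{proposition}\label{squares}
There are finite families $\Theta_0,\Theta_1,\dots$ of polynomial
$i$-forms on $S$ such that
\begin{equation}\label{sum}
E(\mu,\mu)=\sum_{d\geq0}Q_d(\mu)\quad\text{for }\mu\in\F,
\qquad\text{where }\ Q_d(\mu)=\sum_{\theta\in\Theta_d}|\mu(\theta)|^2.
\end{equation}
Each $Q_d$ is $K$-invariant on the space of all currents. If $s>0$, then
$E$ is positive definite on $\F$.
\end{proposition}

\begin{proof}
In multi-index notation, for $r<1$,
\begin{align*}
-\log(1-r\,x\cdot y)&=\sum_{\alpha\neq0}a_\alpha\,r^{|\alpha|}x^\alpha y^\alpha,\\
(1-r\,x\cdot y)^{-s}&=\sum_\beta b_\beta\,r^{|\beta|}x^\beta y^\beta.
\end{align*}
Here $a_\alpha>0$ and $b_\beta\geq0$, and every $b_\beta$ is positive if
$s>0$. The first series gives
$\omega_r=\sum a_\alpha r^{|\alpha|}\,d(x^\alpha)\otimes d(y^\alpha)$.
Expanding the determinant by the Cauchy--Binet formula, we obtain
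\begin{equation}\label{expansion}
\Omega_r=\sum_{d\geq0}r^d\sum_{\theta\in\Theta_d}\theta(x)\otimes\theta(y),
\end{equation}
where $\Theta_d$ is the family of forms
\[\Big(\frac{b_\beta\,a_{\alpha_1}\cdots a_{\alpha_i}}{i!}\Big)^{1/2}
x^\beta\,d(x^{\alpha_1})\wedge\dots\wedge d(x^{\alpha_i})\]
indexed by the tuples with $|\beta|+|\alpha_1|+\dots+|\alpha_i|=d$.

The formula for $\Omega_r$ is holomorphic in $r$ for $|r|<1$, and jointly
continuous in $r,x,y$. So for fixed $r<1$ the series \eqref{expansion}
converges uniformly on $S\times S$, and
\[E_r(\mu,\mu)=\sum_{d\geq0}r^dQ_d(\mu).\]
Let $r$ increase to $1$. Lemma \ref{invariance} on the left and monotone
convergence on the right give \eqref{sum}.

The kernel $\Omega_r$ is built from scalar products, so it is
$K$-invariant for every $r$. The same is then true of each coefficient in
\eqref{expansion}, and hence of $Q_d$.

Finally, if $s>0$, the families $\Theta_d$ contain a positive multiple of
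every form $x^\beta dx_{j_1}\wedge\dots\wedge dx_{j_i}$. By the
Weierstrass theorem these span a dense space of continuous forms. Thus
$E(\mu,\mu)=0$ forces $\mu=0$.
\end{proof}

\begin{remark}
If $R$ is the reflection in the hyperplane orthogonal to $x-y$, then
$\omega_1(\xi,\eta)=(\xi\cdot R\eta)/(1-x\cdot y)$. So $\Omega_1$ is a
multiple of the usual Knapp--Stein kernel $|x-y|^{-2(s+i)}\wedge^iR$.
\end{remark}

\subsection{Embedding of the Currents on the Smaller Sphere}

\begin{proposition}\label{dense}
For every $\phi\in\F(S')$ there is a sequence $\phi_j\in\F(S)$ with
$E(\phi-\phi_j,\phi-\phi_j)\to0$.
\end{proposition}

\begin{proof}
Choose smooth functions $\chi_j\geq0$ on $K$, of integral $1$, whose
supports shrink to the identity. Put
\[\phi_j=\int_K\chi_j(k)\,k\phi\;dk.\]
Lifted from $S=K/M$ to $K$, the current $\phi$ is a vector valued measure,
and $\phi_j$ is its convolution with the smooth function $\chi_j$. Hence
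$\phi_j\in\F(S)$.

For each continuous form $\theta$ we have $\phi_j(\theta)\to\phi(\theta)$.
Since $\Theta_d$ is finite, $Q_d(\phi-\phi_j)\to0$ for each $d$. Since
$Q_d$ is convex and $K$-invariant, $Q_d(\phi_j)\leq Q_d(\phi)$, and so
\[Q_d(\phi-\phi_j)\leq4\,Q_d(\phi).\]
The right side is summable in $d$, because
$\sum_dQ_d(\phi)=E(\phi,\phi)<\infty$. Dominated convergence in
\eqref{sum} finishes the proof.
\end{proof}

\section{The Main Theorem and a Corollary}

Theorem \ref{main} is the case $m=n-1$ of the following statement.

\begin{theorem}\label{general}
Let $2\leq m<n$ and $i\geq0$. Suppose that
\[\frac{n-m}{n-1}<u<1-\frac{2i}{n-1},\qquad
u'=\frac{(n-1)u-(n-m)}{m-1}.\]
Then there is an $SO(m,1)$-equivariant isometry
$J:\widehat{\sigma_{u'}(i)}\to\widehat{\pi_u(i)}$. It sends a smooth
section on $S'$ to the current on $S$ which that section defines.
\end{theorem}

\begin{proof}
Put $s=\frac{n-1}2(1-u)-i$. The hypotheses say exactly that $s>0$ and that
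\eqref{range} and \eqref{parameters} hold. By Lemma \ref{invariance} and
Proposition \ref{squares}, $E$ is an $H$-invariant inner product on $\F$,
and it is $G$-invariant on $\F(S)$. Let $\mathcal H$ be the completion of
$\F$.

On each of $\F(S)$ and $\F(S')$, the norm given by $E$ is at most a
constant times the supremum norm of the section. So the $K$-finite
sections are dense in the first space, and the $(K\cap H)$-finite sections
are dense in the second. By Lemma \ref{model}, the closures of $\F(S)$ and
$\F(S')$ in $\mathcal H$ are therefore $\widehat{\pi_u(i)}|_H$ and
$\widehat{\sigma_{u'}(i)}$. By Proposition \ref{dense}, the first closure
contains the second. This inclusion is $J$.
\end{proof}

The lemmas and propositions above allow $s=0$, so the end of the
complementary series needs no passage to the limit. Here, and only here,
we quote a classification result \cite[Chapters IV and VI]{BW}: if
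$2i<n-1$ and $u=1-\frac{2i}{n-1}$, then $\pi_u(i)$ has a unique maximal
proper submodule, and the quotient is the unitarizable module $A_i(n)$
with cohomology in degree $i$.

\begin{corollary}
If $2i+1<m<n$, then $\widehat{A_i(m)}$ occurs discretely in the
restriction of $\widehat{A_i(n)}$ to $SO(m,1)$.
\end{corollary}

\begin{proof}
Take $s=0$, and let $\mathcal H$ be the completion of $\F$ modulo the null
space of $E$. The form $E$ vanishes identically on neither $\F(S)$ nor
$\F(S')$, since $\Theta_i$ contains a positive multiple of
$dx_1\wedge\dots\wedge dx_i$ (of the constant $1$ if $i=0$). The closures
of these two spaces in $\mathcal H$ are thus completions of nonzero
unitary quotients of $\pi_u(i)$ and $\sigma_{u'}(i)$. An admissible
unitary module is semisimple, so by the result just quoted these quotients
are $A_i(n)$ and $A_i(m)$. Proposition \ref{dense} again gives the
inclusion.
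\end{proof}

\begin{remark}
The corollary does not cover $m=2i$ or $m=2i+1$, where $A_i(m)$ is
tempered and our integral over $S'$ is no longer absolutely convergent.
These cases, also considered in \cite{SV}, lie outside the range of
Theorem \ref{main}. For the branching of all the cohomological
representations, see \cite{We}.
\end{remark}

\end{document}
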